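\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\m}{\par\medskip\noindent}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\af}{\mathfrak a}
\newcommand{\cf}{\mathfrak c}
\newcommand{\uf}{\mathfrak u}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\OAG}{\Omega_{\rm AG}}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hG}{\widehat G}
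\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\im}{Im}

\title{Maximality of cycle domains with respect to\\ Zariski dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
For a non-compact simple Lie group $G$, Fels and Huckleberry identified the cycle domains in $G^\C/K^\C$ with the Akhiezer--Gindikin domain $\OAG$. Their proof shows that no larger $G$-invariant domain is both Stein and Kobayashi hyperbolic.

\smallskip\noindent
We prove that invariance under $G$ can be replaced by invariance under any Zariski dense subgroup $\Gamma$ with full limit set, which may be discrete and of infinite covolume. In fact we determine all $\Gamma$-equivariant Stein Riemann domains which contain $\OAG$. There are two of them if $G$ is not Hermitian and four if it is. For Hermitian groups and groups of real rank one, the condition on the limit set is also necessary.

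\smallskip\noindent
If $\Gamma$ is a lattice in a non-Hermitian group, then a $\Gamma$-invariant proper subdomain which meets $\OAG$ is contained in $\OAG$ as soon as it is either Stein or hyperbolic.
\end{abstract}

\section{Introduction}

Throughout this paper $G^\C$ is a simply connected complex semisimple Lie group and $G$ is a non-compact real form with simple Lie algebra $\g$. We fix a Cartan decomposition $\g=\kk\oplus\p$ and an Iwasawa decomposition $G=KAN$, and write $\Omega=G^\C/K^\C$, with base point $x_0$. For $Y\in\af$ let $\|Y\|$ be the maximum of $|\alpha(Y)|$ over the restricted roots $\alpha$. The Akhiezer--Gindikin domain (\cite{AG}), also called the crown, is
$$\OAG=G\cdot\{\exp(iY)\cdot x_0:\ Y\in\af,\ \|Y\|<\pi/2\}.$$
It is Stein and Kobayashi hyperbolic, and $G$ acts properly on it.
\m
Let $D$ be an open $G$-orbit in a flag manifold $Z=G^\C/Q$, with base cycle $C_0$. Fels and Huckleberry (\cite{FH}) proved that the Wolf cycle domain $\Omega_W(D)$ equals $\OAG$ whenever the $G^\C$-orbit of $C_0$ is non-compact. They deduce this from a maximality theorem: {\it the only $G$-invariant, Stein, Kobayashi hyperbolic domain in $\Omega$ which contains $\OAG$ is $\OAG$ itself.}
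\m
Since then more has been learned about $G$-invariant domains. If $G$ is Hermitian, there are two further invariant Stein domains $\Omega^\pm\supset\OAG$, which are affine bundles over $G/K$ (\cite{KO}, \cite{Kr}; see \S\ref{slices}). If $G$ is not Hermitian, Kr\"otz showed that an invariant domain which contains $x_0$ and on which $G$ acts properly lies in $\OAG$ (\cite{Kr}). In that case the Stein hypothesis is therefore superfluous. Geatti and Iannuzzi classified the invariant Stein domains in real rank one (\cite{GI1}) and, in any rank, those contained in $\Omega^\pm$ (\cite{GI2}).
\m
All of these results assume invariance under the whole group $G$. This is what permits the reduction to subgroups of rank one, and a discrete group can meet all such subgroups trivially. Here we ask how much invariance is really needed.
\m
The answer involves the real flag manifold $\cP=\{\Ad(g)\g_\lambda:g\in G\}$, where $\lambda$ is the highest restricted root. A Zariski dense subgroup $\Gamma\subset G$ has a unique minimal closed invariant set $\Lambda\subset\cP$, its {\it limit set} (\cite{Be}). We say that the limit set is {\it full} if $\Lambda=\cP$. This holds for lattices (\cite{Mo}) and hence for their non-central normal subgroups. Discrete examples of infinite covolume in higher rank are constructed in \cite{DH}. Our main result is the following.
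\m
{\bf Theorem} (see \ref{main} and \ref{maximal}): {\it Let $\Gamma$ be a Zariski dense subgroup with full limit set. Then the $\Gamma$-invariant Stein domains which contain $\OAG$ are $\OAG$, $\Omega$ and, if $G$ is Hermitian, $\Omega^+$ and $\Omega^-$. The same holds for $\Gamma$-equivariant Stein Riemann domains over $\Omega$. In particular, $\OAG$ is the only one which is hyperbolic.}
\m
For a large class of groups the hypothesis on $\Gamma$ is exactly the right one.
\m
{\bf Theorem} (see \ref{iff}): {\it Suppose that the restricted root system is of type $C_r$ or $BC_r$, $r\ge1$; this includes all Hermitian groups and all groups of real rank one. For a Zariski dense subgroup $\Gamma$, the domain $\OAG$ is maximal among $\Gamma$-invariant hyperbolic Stein domains if and only if the limit set is full.}
\m
For the other root systems we also obtain a necessary condition in terms of limit sets (Prop.~\ref{enlarge}), but we do not know whether $\Lambda=\cP$ is necessary there. The next result needs no condition on the limit set.
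\m
{\bf Theorem} (see \ref{thin}): {\it If a domain contains the closure of $\OAG$ and is invariant under some Zariski dense subgroup of $G$, then its envelope of holomorphy is $\Omega$.}
\m
Finally, for lattices in non-Hermitian groups the domain need not contain $\OAG$, and either one of the two analytic hypotheses suffices.
\m
{\bf Theorem} (see \ref{lattice}): {\it Let $\Gamma$ be a lattice in a non-Hermitian group $G$. A $\Gamma$-invariant domain which meets $\bd(\OAG)$ is not Kobayashi hyperbolic, and its envelope of holomorphy is $\Omega$.}
\m
From \cite{FH} we take the $Q_2$-slices, the description of generic boundary points and the hyperplane argument of \S\ref{enlargements}. The role of the two signs of a root vector was recognized in \cite{KO} and \cite{Kr}. The main new ingredient is Prop.~\ref{julia}, an analogue of Julia's lemma. It transports a neighborhood of a boundary point over arbitrarily large distances in $G/K$ with a bounded loss of size, and thereby takes the place of the missing $G$-action. We use it to show that certain vector fields on the domain are complete in complex time.

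\section{Boundary curves and limit sets}

\subsection{Slices}\label{slices}

Let $\theta$ be the Cartan involution, extended complex linearly, and let $B$ be the Killing form. Put $M=Z_K(\af)$ and $N^-=\theta(N)$, and let $\af^+$ be the closed positive chamber. Let $h\in\af$ be half the coroot of $\lambda$, so that $\lambda(h)=1$, and put $\af'=\ker\lambda$. As $\lambda$ is the highest root, $\|X\|=\lambda(X)$ for $X\in\af^+$, and $|\alpha(h)|\le\frac12$ for all roots $\alpha\ne\pm\lambda$. Hence
$$\cf:=\{Y\in\af':\|h+Y\|\le1\}$$
is a compact convex neighborhood of $0$ in $\af'$.
\m
Consider the sphere $\Sp=\{E\in\g_\lambda:[\theta E,E]=2h\}$. For $E\in\Sp$ the elements $E,h,\theta E$ span a copy $\mathfrak s_E$ of $\mathfrak{sl}_2(\R)$ which commutes with $\af'$. Let $j_E:SL_2(\C)\to G^\C$ be the corresponding homomorphism. On $\PP_1$, the element $\exp(\zeta E)$ corresponds to translation by $\zeta$, and $\exp(\zeta h)$ to multiplication by $e^\zeta$. On the quadric $Q_2=\{(z,w)\in\PP_1\times\PP_1:z\ne w\}$ we have the immersion
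$$q_E:Q_2\to\Omega,\qquad q_E(s\cdot(i,-i))=j_E(s)\cdot x_0 .$$
Let $\varpi\in K$ be the image under $j_E$ of a matrix representing $z\mapsto-1/z$. Since $j_{-E}$ and $j_E$ differ by conjugation with $z\mapsto -z$,
\begin{equation}\label{flip}
q_{-E}(z,w)=q_E(-w,-z),\qquad \varpi\cdot q_{-E}(i,w)=q_E(1/w,-i).
\end{equation}
The unipotent subgroup of $SL_2(\C)$ which fixes $i$ acts simply transitively on $\PP_1\smallsetminus\{i\}$. Its image under $j_E$ is $\exp(\C\nu_E)$ for some $\nu_E\in\p^\C$. For $w\neq i$ let $n_E(w)$ be the image of the element which moves $-i$ to $w$. Then $n_E(w)\cdot x_0=q_E(i,w)$. We write $\HH^\pm$ for the upper and lower half-planes.

\begin{lem}\label{tridisc}
{\bf (Tridiscs)} If $Y\in\cf$, $|\im\zeta|<\pi/2$, $z\in\HH^+$ and $w\in\HH^-$, then $\exp(\zeta Y)\cdot q_E(z,w)\in\OAG$.
\end{lem}

\begin{proof}
The pair $(z,w)$ is $SL_2(\R)$-conjugate to $(ie^{it},-ie^{it})$ for some $|t|<\pi/2$. So the point in question is $G$-conjugate to $\exp(i(th+t'Y))\cdot x_0$, where $t'=\im\zeta$. The reflection in $\lambda$ shows that $\|\pm h\pm Y\|\le1$. By convexity, $\|th+t'Y\|\le\max(|t|,|t'|)<\pi/2$.
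\end{proof}

The following dichotomy is known (compare \cite{Kr}, \S4.1).

\begin{lem}\label{signs}
{\bf (Signs)} If $G$ is not Hermitian, then $M$ is transitive on $\Sp$. If $G$ is Hermitian, then $\Sp=\{\pm E\}$ and $-E\notin\Ad(G)E$.
\end{lem}

\begin{proof}
If $l=\dim\g_\lambda$, then $\g_{\pm\lambda}$ generate a copy of $\mathfrak{so}(l+1,1)$. So $M$ is transitive on $\Sp$ when $l\ge2$. By the Cartan--Helgason theorem, $M$ acts trivially on $\g_\lambda$ exactly when $\g$ contains a $K$-fixed vector $Z_0\ne0$, that is, when $G$ is Hermitian. In that case $B(Z_0,\cdot)$ has a constant non-zero sign on $\Ad(G)E=\R_{>0}\Ad(K)E$.
\end{proof}

Let us recall the Hermitian picture (see \cite{BHH} and \cite{Kr}, \S4.2). Here $\p^\C=\p^+\oplus\p^-$ is a sum of two irreducible $K$-modules, which are Abelian subalgebras. We have projections $\pi^\pm:\Omega\to X^\pm=G^\C/K^\C P^\pm$. The orbit $\cB^\pm=G\cdot\pi^\pm(x_0)$ is a bounded domain in the cell $P^\mp\cdot\pi^\pm(x_0)$. The map $(\pi^+,\pi^-)$ is an open embedding which identifies $\OAG$ with $\cB^+\times\cB^-$. The domains
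$$\Omega^\pm:=(\pi^\pm)^{-1}(\cB^\pm)\cong\cB^\pm\times\p^\pm$$
are $G$-invariant and Stein, and they are not hyperbolic. The subalgebra $\mathfrak s_E$ defines a holomorphic disc in $G/K$, and we label $\Sp=\{\pm E\}$ so that $\nu_{\pm E}\in\p^\pm$.

\subsection{Generic boundary points}

A {\it Riemann domain} is a connected complex manifold $\hO$ with a locally biholomorphic map $p:\hO\to\Omega$. We say that it {\it contains} $\OAG$ if a section over $\OAG$ is given, and we then identify $\OAG$ with its image.

\begin{defn}
For $g\in G$ and $E\in\Sp$, a {\it boundary curve of type} $(g,E)$ is a curve
$$s\mapsto g\exp(itY)\cdot q_E(i,-is),\qquad 0<s\le1,$$
where $Y\in\cf$ and $|t|<\pi/2$. Its convergence always refers to $s\to0$.
\end{defn}

Such a curve lies in $\OAG$ by Lemma~\ref{tridisc}. We use three known facts.
\begin{enumerate}
\item[(a)] (\cite{FH}, \S3) Let $\sigma$ be the conjugation of $\g^\C$ with respect to $\g$, and put $\eta(g\cdot x_0)=\sigma\Ad(g)\theta\Ad(g)^{-1}$. For $x\in G\exp(i\af)\cdot x_0$, in particular for $x\in\OAG$, the operator $\eta(x)$ is elliptic and the orbit $G\cdot x$ is closed in $\Omega$.
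\item[(b)] (\cite{FH}, \S\S4.1--4.3; see also \cite{Kr}, \S3) There is a closed, nowhere dense, semi-algebraic subset $\Sigma$ of $\bd(\OAG)$, of real codimension at least two in $\Omega$, with the following property. Every point of $\bd(\OAG)\smallsetminus\Sigma$ has a non-closed orbit and is $G$-conjugate to some $\exp(v^*)\cdot x_1$. Here $x_1=\exp(iX_1)\cdot x_0$, where $X_1$ is in the relative interior of the face $\frac\pi2(h+\cf)$ of $\{\|\cdot\|\le\pi/2\}$, and $v^*\ne0$ is a nilpotent element of
$$\q=i\g\cap(\g^\C)^{\eta(x_1)}=i\af\oplus i(1+\theta)\g_\lambda\oplus\bigoplus_{\alpha>0,\ \alpha(X_1)=0}i(1-\theta)\g_\alpha .$$
By Luna's slice theorem (\cite{Lu}; see \cite{GI1}, \S4), the map $[g,v]\mapsto g\exp(v)\cdot x_1$ is an open embedding of an invariant neighborhood of the zero section in $G\times_{G_{x_1}}\q$. This neighborhood contains $[e,v^*]$.
\item[(c)] If $\pi/2\le\|Y\|<\pi$, then $\exp(iY)\cdot x_0\notin\OAG$. Indeed, a $G$-orbit meets $\exp(i\af)\cdot x_0$ in at most one Weyl group orbit (\cite{Ma}, Thm.~3). Moreover, since $\Omega$ is simply connected, every $Y'\ne0$ with $\exp(iY')\cdot x_0=x_0$ has $\|Y'\|\ge2\pi$.
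\end{enumerate}
The limit of a boundary curve in $\Omega$ lies outside $\OAG$. This follows from (a), because the closure of its orbit contains $\exp(itY)\cdot q_E(\infty,0)$, which has non-compact isotropy.

\begin{prop}\label{dense}
If a Riemann domain $\hO$ contains $\OAG$, then the limits of the boundary curves which converge in $\hO$ are dense in the boundary of $\OAG$ in $\hO$.
\end{prop}

\begin{proof}
We first examine a point $y=\exp(v^*)\cdot x_1$ as in (b). Write $\q=\q_0\oplus\q_1$, where $\q_1=i\R h\oplus i(1+\theta)\g_\lambda$ and $\q_0\subset i\p$ is the sum of $i\af'$ and the remaining summands. The two parts commute, because $\lambda$ is the only root with value $\pi/2$ at $X_1$. The form $-B$ is Lorentzian on $\q_1$, with $ih$ timelike, and $v^*$ is a null vector of $\q_1$. Every vector of $\q_1$ lies in some $i\mathfrak s_E$.

Let $v=v_0+v_1$ be near $v^*$. We have $\eta(\exp(v)\cdot x_1)=\eta(x_1)e^{-2\ad v}$, with commuting factors. By (a), the point $\exp(v)\cdot x_1$ can therefore lie in $\OAG$ only if $v_1$ is timelike. If $v_1$ is timelike, then $v$ is $G_{x_1}$-conjugate to $i(Y'-t'h)$ with small $Y'\in\af'$ and small $t'\ne0$. The sign of $t'$ is determined by the half of the light cone which contains $v^*$. As $y\in\bd(\OAG)$, fact (c) forces $t'>0$, and then $\exp(v)\cdot x_1\in\OAG$. So near $y$ the domain $\OAG$ is one side of a smooth hypersurface.

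Now choose $E$ with $v^*\in i\mathfrak s_E$, and write $X_1=\frac\pi2h+tY$ with $Y\in\cf$ and $|t|<\pi/2$. Then $y=\exp(itY)\cdot q_E(z,w)$. Since $t'>0$ above, the pair $(z,w)$ is in the boundary of $\HH^+\times\HH^-$. Its entries are not both real, since $G\cdot y$ is not closed. Hence it is $SL_2(\R)$-conjugate to $(i,0)$ or to $(0,-i)$. By (\ref{flip}), $y$ is the limit of a boundary curve.

Finally, take a neighborhood of a boundary point of $\OAG$ in $\hO$ which $p$ maps biholomorphically onto a ball $V$. Its intersection with $\OAG$ is mapped onto a non-empty union $W\ne V$ of components of $V\cap\OAG$. Suppose that $V\cap\bd(W)\subset\Sigma$. Then $W$ contains the connected set $V\smallsetminus\Sigma$, so $\emptyset\ne V\cap\bd(\OAG)\subset\Sigma$, contrary to (b). Thus $V\cap\bd(W)$ contains a point $y\notin\Sigma$. Near $y$ the set $\OAG$ is connected and therefore agrees with $W$. A boundary curve ending at $y$ then converges in the chosen neighborhood.
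\end{proof}

\subsection{Limit sets}\label{limitsets}

An element $\gamma=gmag^{-1}$, with $m\in M$ and $\log a$ in the interior of $\af^+$, is called {\it loxodromic}. Put $\gamma^\pm=\Ad(g)\g_{\pm\lambda}\in\cP$. For a Zariski dense subgroup $\Gamma$ we use the following results of Benoist (\cite{Be}, Lemme~3.6).
\begin{itemize}
\item In every real flag manifold of $G$ there is a non-empty closed $\Gamma$-invariant set, the limit set, which is contained in all others.
\item The pairs $(\gamma^+,\gamma^-)$, for $\gamma\in\Gamma$ loxodromic, form a dense subset of $\Lambda\times\Lambda$.
\end{itemize}
Let $\cR$ be the compact space of rays $[g,E]:=\R_{>0}\Ad(g)\theta E$, where $g\in G$ and $E\in\Sp$. The stabilizer of $[e,E]$ is $K_EAN^-$, where $K_E=Z_K(E)$. The map $[g,E]\mapsto\Ad(g)\g_{-\lambda}$ makes $\cR$ a sphere bundle over $\cP$. Write $\cR_E=G\cdot[e,E]$. By Lemma~\ref{signs}, $\cR=\cR_E$ if $G$ is not Hermitian. If $G$ is Hermitian, $\cR$ is the disjoint union of the two copies $\cR_{\pm E}$ of $\cP$.

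\begin{lem}\label{minimal}
If $\Gamma$ is Zariski dense and $\Lambda=\cP$, then $\Gamma$ acts minimally on each $\cR_E$.
\end{lem}

\begin{proof}
Let $\mathcal F\subset\cR_E$ be closed, invariant and non-empty. It projects onto $\cP$, and this settles the Hermitian case. Suppose next that $G$ is not Hermitian and $\dim\g_\lambda=1$. Then $\mathcal F\cup-\mathcal F=\cR$ is connected, so $\mathcal F\cap-\mathcal F\ne\emptyset$. This intersection also projects onto $\cP$, and hence equals $\cR$.

Now let $\dim\g_\lambda\ge2$. For $\gamma$ loxodromic, suitable positive multiples of powers of $\Ad(\gamma)$ converge to the projection onto $\gamma^+$ along $(\gamma^-)^\perp$. Since the pairs $(\gamma^+,\gamma^-)$ are dense in $\cP\times\cP$, the projection attached to any opposite pair maps each ray of $\mathcal F$ to $0$ or into $\mathcal F$. There is $E\in\Sp$ with $[e,E]\in\mathcal F$. For $E'\in\Sp$, the projection attached to $(\g_\lambda,\Ad(\exp(-E'))\g_{-\lambda})$ sends $\theta E$ to
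$$\tfrac12[E',[E',\theta E]]=2\langle E,E'\rangle E'-E,$$
where the inner product is normalized so that $\Sp$ is the unit sphere. These vectors fill $\Sp$. So $\mathcal F$ contains a whole fiber of $\cR$, and by minimality on $\cP$ it contains every fiber.
\end{proof}

\section{Stein extensions of $\OAG$}

\subsection{Hartogs radii}

Let $\widehat X\to X$ be locally biholomorphic with $\widehat X$ Stein, and let $\mathcal M$ be a connected complex manifold. Suppose that a holomorphic map $f:\mathcal M\times\{|\tau|<r\}\to X$, $r\le\infty$, is given together with a lift over $\mathcal M\times\{0\}$. The {\it Hartogs radius} $R(\mu)\le r$ is the radius of the largest disc about $0$ to which the lift of $f(\mu,\cdot)$ continues. Then
\begin{equation}\label{hartogs}
-\log R\ \text{ is plurisubharmonic or identically }-\infty .
\end{equation}
This is the classical statement about directional boundary distances, applied to the pull-back of $\widehat X$, which is Stein over each ball in $\mathcal M$.
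\m
Now let $\hO$ be a Stein Riemann domain over $\Omega$. Its pull-back
$$\hG=\{(g,x)\in G^\C\times\hO:\ g\cdot x_0=p(x)\}$$
is a connected Stein Riemann domain over $G^\C$ on which $K^\C$ acts from the right. We fix a left-invariant Hermitian metric on $G^\C$ which is right-invariant under $K$. For $\hat g\in\hG$ over $g$, let $d(\hat g)$ be the supremum of all $r\le1$ such that every path of length less than $r$ starting at $g$ has a lift starting at $\hat g$. The function $d$ is positive and $1$-Lipschitz.

\begin{lem}\label{phi}
There is a plurisubharmonic function $\varphi$ on $\hG$ with $|\varphi+\log d|\le C_0$, where $C_0$ depends only on the metric.
\end{lem}

\begin{proof}
Let $R(\hat g,\nu)$ be the Hartogs radius of $\tau\mapsto g\exp(\tau\nu)$, $|\tau|<1$, and let $\delta(\hat g)$ be its minimum over the unit vectors $\nu\in\g^\C$. By (\ref{hartogs}), $\varphi=-\log\delta$ is plurisubharmonic. Since $\exp$ is biholomorphic near $0$, we have $d\le\delta\le Cd$.
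\end{proof}

Vector fields on $G^\C$ lift to $\hG$. We call a holomorphic field {\it complete} if all of its trajectories in $\hG$ are defined on the whole of $\C$. Plurisubharmonicity is used in a similar way for complex flows in \cite{Fo}.

\begin{lem}\label{complete}
{\bf (Complete fields)}
\begin{enumerate}
\item A left- or right-invariant field is complete if its trajectories through the points of a non-pluripolar subset of $\hG$ are defined on $\C$.
\item If the complete left-invariant fields span $\g^\C$, or if the complete right-invariant fields do, then $p:\hO\to\Omega$ is biholomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
The first part is (\ref{hartogs}) with $r=\infty$. For the second, compose the flows of a basis of complete fields. This gives a section through each $\hat g$ over $gV$, respectively $Vg$, where $V$ is a fixed neighborhood of $e$. Hence $\hG\to G^\C$ is a covering, and $G^\C$ is simply connected.
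\end{proof}

\subsection{A Julia lemma}

\begin{defn}
Let $\Gamma$ be any subgroup of $G$. A {\it $\Gamma$-extension} is a Stein Riemann domain $\hO$ over $\Omega$ which contains $\OAG$ and to which the $\Gamma$-action on $\OAG$ extends holomorphically.
\end{defn}

The envelope of holomorphy of a $\Gamma$-invariant domain containing $\OAG$ is an example (\cite{Ro}). Until the end of \S\ref{entire} we fix a $\Gamma$-extension $\hO$. The preimage $G_{\rm AG}$ of $\OAG$ in $G^\C$ is regarded as a subset of $\hG$, and $\Gamma$ acts on $\hG$ preserving $d$. Define
$$\rho_E(g)=\lim_{s\downarrow0}d\big(g\,n_E(-is)\big),\qquad g\in G,\ E\in\Sp.$$
The limit exists because the curve has finite length. It is positive exactly when $g\cdot q_E(i,-is)$ converges in $\hO$. The function $\rho_E$ is left $\Gamma$-invariant and Lipschitz for the left-invariant metric. If $k\in K$ normalizes $\g_\lambda$, then
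\begin{equation}\label{Kinv}
\rho_E(gk)=\rho_{\Ad(k)E}(g).
\end{equation}
For $Y\in\cf$, $z\in\HH^+$ and $w\ne z$ put
$$\Psi_Y(z,w)=\exp\big(\log(z/i)(h+Y)\big)\,n_E(iw/z).$$
Then $\Psi_Y(z,w)\cdot x_0=\exp(\log(z/i)Y)\cdot q_E(z,w)$. By Lemma~\ref{tridisc}, $\Psi_Y(z,w)\in G_{\rm AG}$ for $w\in\HH^-$. We need a crude quantitative form of this.

\begin{lem}\label{margin}
There are constants $c_0,L>0$ such that
$$d\big(g\Psi_Y(z,w)\big)\ge c_0\Big(\frac{\im z\,|\im w|}{|z|^2}\Big)^L$$
for all $g\in G$, $Y\in\cf$, $z\in\HH^+$ and $w\in\HH^-$ with $|w|\le|z|/8$.
\end{lem}

\begin{proof}
Put $t=\arg(z/i)$ and $w'=iw/z$. The quotient in brackets equals $\cos t\cdot|\im(e^{it}w')|$. By left invariance it suffices to bound from below the distance from $\exp(it(h+Y))n_E(w')$ to $G^\C\smallsetminus G_{\rm AG}$. The parameters range in the compact semi-analytic set given by $|t|\le\pi/2$, $Y\in\cf$, $|w'|\le\frac18$ and $\im(e^{it}w')\le0$, so we may use the Euclidean distance in a matrix realization. Since $G_{\rm AG}$ is semi-algebraic, this distance is a continuous subanalytic function of the parameters. It vanishes only where $\cos t\cdot\im(e^{it}w')$ does. The claim is now the \L ojasiewicz inequality (\cite{BM}, Thm.~6.4).
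\end{proof}

The point of the next proposition is that $\eps'$ does not depend on $X$.

\begin{prop}\label{julia}
{\bf (Julia lemma)} For every $\eps>0$ there is $\eps'>0$ such that, for all $g\in G$ and all $X\in\af^+$ with $\lambda(X)\ge\log4$,
$$\rho_E(g\exp X)\ge\eps\quad\Longrightarrow\quad\rho_E(g)\ge\eps'.$$
\end{prop}

\begin{proof}
Write $X=(\log T)(h+Y)$, where $T\ge4$ and $Y\in\cf$, and put $\Psi=g\Psi_Y$. Then $\Psi(Tz,Tw)=g\exp(X)\Psi_Y(z,w)$. By the hypothesis and the compactness of $\cf$, there is $r\in(0,\frac14]$, depending only on $\eps$, such that $\Psi$ lifts to $\hG$ over the bidisc
$$\Delta=\{|z-iT|\le rT,\ |w|\le rT\},$$
with $d\ge\eps/2$ there. On the connected set $\Delta\cap\{\im w<0\}$ this lift is the one given by $G_{\rm AG}\subset\hG$.

We apply the continuity principle to graphs over the closed annular region
$$\cD=\{z:\ \im z\ge\tfrac12,\ |z|\le2T,\ |z-iT|\ge rT\},$$
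which contains $i$. Put $c=r^2/4$ and
$$\psi(z)=\frac{T^2z}{z^2+T^2},\qquad w_s(z)=c\,\big(s\psi(z)-\psi(i)\big),\quad 0\le s\le1.$$
Here $\psi(i)=i\beta$ with $\beta=T^2/(T^2-1)\in[1,2]$. On $\cD$ both $|\psi(z)|$ and $\beta$ are at most $|z|/r$. Hence
$$|w_s(z)|\le r|z|/2\le\min(rT,\,|z|/8).$$
In particular, $(z,w_s(z))\in\Delta$ for $z$ on the inner boundary circle. Next,
$$\im\psi(z)=\frac{T^2\,\im z\,(T^2-|z|^2)}{|z^2+T^2|^2}.$$
This is non-positive for $|z|\ge T$. On the line $\im z=\frac12$ we have $T^2-|z|^2\le T^2-\frac14\le|z^2+T^2|$, so $\im\psi\le\beta/2$ there. Therefore $\im w_s\le-c/2$ on the whole outer boundary of $\cD$. On that boundary Lemma~\ref{margin} gives $d(\Psi(z,w_s(z)))\ge c_0(c/4)^L|z|^{-2L}$.

Consider the maps $F_s(z)=\Psi(z,w_s(z))$ on $\cD$. The map $F_0$ takes values in $G_{\rm AG}$. Suppose that the homotopy $F_s$ lifts to $\hG$ for $0\le s\le s_0$. By uniqueness of path lifting, the boundary values of the lifts are those estimated above. So the subharmonic function $\varphi\circ F_s-2L\log|z|$ is bounded above on $\partial\cD$ by a constant which depends only on $\eps$. The maximum principle and Lemma~\ref{phi} yield
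$$d(F_s(z))\ge\eps'|z|^{-2L},\qquad z\in\cD,\ 0\le s\le s_0,$$
where $\eps'>0$ depends only on $\eps$. As this bound is independent of $s_0$, the lift continues up to $s=1$. Since $F_s(i)=g\,n_E(-ic\beta(1-s))$, we obtain $\rho_E(g)\ge\eps'$.
\end{proof}

\subsection{Propagation along the boundary}

The first step is an elementary case of the propagation of extendability along complex curves (compare \cite{HT}).

\begin{lem}\label{propagate}
Fix $g\in G$, $E\in\Sp$ and $Y\in\cf$. If $s\mapsto g\exp(\zeta Y)\cdot q_E(z,-is)$ converges in $\hO$ for one pair $(\zeta,z)$ with $|\im\zeta|<\pi/2$ and $z\in\HH^+$, then it converges for all such pairs.
\end{lem}

\begin{proof}
Let $\mu_0$ be the given pair and $\mu_1$ another one. Choose a relatively compact domain $\mathcal M$ of pairs containing both, and $r>0$ with $\im z>r$ on $\mathcal M$. For $0<s<r$ let $R_s$ be the Hartogs radius of $\tau\mapsto g\exp(\zeta Y)\cdot q_E(z,\tau-is)$, $|\tau|<r$. Lemma~\ref{tridisc} gives $R_s\ge s$ on $\mathcal M$. By hypothesis there is $c>0$ such that $R_s\ge c$ on a fixed ball about $\mu_0$ for all small $s$. By (\ref{hartogs}) and the two-constants theorem, $R_s(\mu_1)\ge c^\kappa s^{1-\kappa}$ with $\kappa>0$ independent of $s$. For small $s$ this exceeds $s$, which proves convergence at $\mu_1$.
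\end{proof}

\begin{prop}\label{rays}
There is an open $\Gamma$-invariant set $\cR(\hO)\subset\cR$ such that a boundary curve of type $(g,E)$ converges in $\hO$ if and only if $[g,E]\in\cR(\hO)$. This set is non-empty unless $\hO=\OAG$.
\end{prop}

\begin{proof}
By Lemma~\ref{propagate}, a boundary curve of type $(g,E)$ converges if and only if $\rho_E(g)>0$, and the set $\{\rho_E>0\}$ is right $A$-invariant.

This set is also right $N^-$-invariant. Indeed, let $\rho_E(g)>0$ and $n\in N^-$, and put $a_t=\exp(tX)$ with $X$ in the interior of $\af^+$. By Prop.~\ref{julia}, $\rho_E(ga_t^{-1})$ stays away from $0$ as $t\to\infty$. We have $gna_t^{-1}=ga_t^{-1}(a_tna_t^{-1})$ and $a_tna_t^{-1}\to e$. So the Lipschitz property gives $\rho_E(gna_t^{-1})>0$ for large $t$, and hence $\rho_E(gn)>0$.

Together with (\ref{Kinv}) and Lemma~\ref{signs}, this shows that the open condition $\rho_E(g)>0$ depends only on the ray $[g,E]$. The last assertion follows from Prop.~\ref{dense}.
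\end{proof}

We can now pass from $\Gamma$-invariance to an estimate which is uniform on cosets of a parabolic subgroup.

\begin{prop}\label{uniform}
{\bf (Uniformity)} Let $\Gamma$ be Zariski dense and $\cR_E\subset\cR(\hO)$. Then $\rho_E$ has a positive lower bound on $\{g\in G:\Ad(g)\g_\lambda\in\Lambda\}$.
\end{prop}

\begin{proof}
By compactness $\rho_E\ge\eps>0$ on $K$, and hence on $\Gamma K$. Let $\eps'$ be as in Prop.~\ref{julia}. By continuity it suffices to prove $\rho_E(g)\ge\eps'$ when $\Ad(g)\g_\lambda=\gamma^+$ for a loxodromic $\gamma\in\Gamma$.

Write $g^{-1}\gamma^l=k_l\exp(X_l)k_l'$ with $k_l,k'_l\in K$ and $X_l\in\af^+$. Then $\lambda(X_l)\to\infty$ and $gk_lm\exp(X_l)\in\Gamma K$ for every $m\in M$. Pass to a subsequence along which $k_l\to k$ and the operators $e^{-\lambda(X_l)}\Ad(g^{-1}\gamma^l)$ converge. Prop.~\ref{julia} gives
$$\rho_E(gkm)\ge\eps'\qquad\text{for all }m\in M.$$
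The image of the limit operator is $\Ad(g^{-1})\gamma^+=\g_\lambda$. By the Cartan decomposition this image contains $\Ad(k)\g_\lambda$, so $k$ normalizes $\g_\lambda$. By Lemma~\ref{signs} we can choose $m$ with $\Ad(km)E=E$. Then (\ref{Kinv}) gives $\rho_E(g)\ge\eps'$.
\end{proof}

\section{Entire curves}\label{entire}

In this section $\Gamma$ is Zariski dense and $\hO$ is a $\Gamma$-extension.

\subsection{Both signs}

\begin{prop}\label{both}
If $\cR(\hO)=\cR$, then $\hO=\Omega$.
\end{prop}

\begin{proof}
After conjugating $\Gamma$ we may assume that it contains a loxodromic element with $\gamma^\pm=\g_{\pm\lambda}$. We shall show that the right-invariant field $h$, whose flow is $g\mapsto\exp(\zeta h)g$, is complete. Then so are the fields $\Ad(\gamma')h$, $\gamma'\in\Gamma$. These span $\g^\C$ by Zariski density, and Lemma~\ref{complete} finishes the proof.

Let $\hG'$ be the set of points $\hat g$ whose trajectory $\exp(th)\hat g$ exists for all real $t$ and satisfies $d'(\hat g):=\inf_td(\exp(th)\hat g)>0$. The metric is left-invariant. Hence paths of length less than $d'(\hat g)$ lift to $\hG'$, starting at $\hat g$, and $d'$ is $1$-Lipschitz along them. The set $\hG'$ is open, and it is invariant under the real flow and under $K^\C$.

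By Prop.~\ref{uniform}, the functions $\rho_E(\exp(th))$ and $\rho_{-E}(\exp(th)\varpi)$ have a positive lower bound for $t\in\R$. So for small $\kappa>0$ the two discs
\begin{equation}\label{discs}
w\mapsto n_E(w),\qquad w\mapsto\varpi\, n_{-E}(w),\qquad|w|\le\kappa,
\end{equation}
have lifts to $\hG'$ which extend the given lifts over $\im w<0$. Put $w_\vartheta=-i\kappa e^{i\vartheta}$ and consider the triangle
$$F(s,\vartheta)=\exp(-ish)\,n_E(w_\vartheta),\qquad0\le s\le\vartheta\le4\pi,$$
with vertex $F(0,0)\in G_{\rm AG}$. The side $s=0$ runs in the first disc of (\ref{discs}), so it lifts to a closed curve in $\hG'$. On the side $s=\vartheta$, formula (\ref{flip}) gives
$$F(\vartheta,\vartheta)\cdot x_0=q_E(ie^{-i\vartheta},-i\kappa)=\exp\big((\log\kappa)h\big)\varpi\cdot q_{-E}(i,w_\vartheta).$$
Up to the real flow and the action of $K^\C$, this side runs in the second disc. It therefore lifts to a curve in $\hG'$ whose projection to $\hO$ is closed. Since $\exp(-4\pi ih)=e$, the lift itself is closed. Let $c>0$ be a lower bound for $d'$ on these two sides.

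Suppose that $F$ lifts to $\hG'$ for $\vartheta\le\vartheta_0$. By the real flow, the strip $\zeta\mapsto\exp(\zeta h)n_E(w_{\vartheta_0})$, $-\vartheta_0\le\im\zeta\le0$, lifts as well. On it $\varphi$ is subharmonic and bounded above, and on its boundary $\varphi\le C_0-\log c$. By the Phragm\'en--Lindel\"of principle, $d'\ge ce^{-2C_0}$ on the segment $\vartheta=\vartheta_0$. This bound is independent of $\vartheta_0$, so the whole triangle lifts to $\hG'$.

The side $\vartheta=4\pi$ is now a closed trajectory in imaginary time which lies in $\hG'$. So are its right translates by elements of $G^\C$ near $e$. Thus the trajectories of $h$ through the points of a non-empty open set are defined on $\C$. By Lemma~\ref{complete}, $h$ is complete.
\end{proof}

\subsection{One sign}

\begin{prop}\label{one}
Let $G$ be Hermitian and $\Lambda=\cP$. If $\cR(\hO)$ meets $\cR_{\pm E}$, then $\hO=\Omega^\pm$ or $\hO=\Omega$.
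\end{prop}

\begin{proof}
We treat the upper sign. By Lemma~\ref{minimal} and Prop.~\ref{uniform}, $\rho_E$ has a positive lower bound on all of $G$. Fix $g\in G$. For $z=x+iy\in\HH^+$ put $b_z=\exp(xE)\exp((\log y)h)$, and consider
$$f(z,\tau)=g\cdot q_E\Big(z,z+\frac1\tau\Big)=gb_z\varpi\cdot q_E\Big(i,\frac{-y\tau}{1+iy\tau}\Big),\qquad\tau\in\C.$$
The lower bound gives $r>0$ such that the lift defined by $\OAG\subset\hO$ continues to $\{|\tau|<r/y\}$. So the Hartogs radius satisfies $-\log R(z)\le\log(y/r)$. A subharmonic function on $\HH^+$ which tends to $-\infty$ along the real axis is identically $-\infty$. Hence $R(i)=\infty$, which means that the trajectory $g\exp(\C\nu_E)$ lifts to $\hG$ through $g$. The totally real submanifold $G$ is not pluripolar. By Lemma~\ref{complete}, the left-invariant field $\nu_E$ is complete.

Its $K$-conjugates are complete too, and they span the Abelian algebra $\p^+$. So the right action of $K^\C P^+$ lifts to $\hG$. The quotient $\widehat X$ is a Riemann domain over $X^+$, and $\hO$ is its pull-back by $\pi^+$. The inclusion of $\OAG=\cB^+\times\cB^-$ in $\hO$ induces an inclusion $\cB^+\subset\widehat X$. If this is an equality, then $\hO=\Omega^+$.

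Otherwise $\cB^+$ has a boundary point $\hat b$ in $\widehat X$. Since $\cB^+$ is bounded in its cell, the pair $(\hat b,\pi^-(x_0))$ defines a point of $\hO$, and this is a boundary point of $\OAG$. All nearby boundary points are mapped into $\cB^-$ by $\pi^-$, and hence outside $\cB^+$ by $\pi^+$. By Prop.~\ref{dense}, one of them is the limit of a boundary curve. Along curves of type $(g,E)$ the map $\pi^+$ is constant, with value in $\cB^+$. So our curve is of type $(g,-E)$, and $\cR(\hO)$ meets $\cR_{-E}$. Lemma~\ref{minimal} gives $\cR(\hO)=\cR$, and Prop.~\ref{both} applies.
\end{proof}

\section{Hyperbolicity and maximality}

\subsection{Classification of extensions}

\begin{thm}\label{main}
Let $\Gamma\subset G$ be a Zariski dense subgroup with full limit set. Every $\Gamma$-extension is univalent. It is equal to $\OAG$ or $\Omega$ or, if $G$ is Hermitian, to $\Omega^+$ or $\Omega^-$.
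\end{thm}

\begin{proof}
If $\hO\ne\OAG$, then $\cR(\hO)$ is open, invariant and non-empty by Prop.~\ref{rays}. In the Hermitian case we apply Prop.~\ref{one}. In the other case $\cR(\hO)=\cR$ by Lemma~\ref{minimal}, and we apply Prop.~\ref{both}.
\end{proof}

Since $\Omega$ and $\Omega^\pm$ contain entire curves, we obtain the following. The case $\Gamma=G$ of its last assertion is the maximality theorem of \cite{FH}.

\begin{cor}\label{maximal}
Let $\Gamma$ be as in Theorem~\ref{main}, and let $W\subset\Omega$ be a $\Gamma$-invariant domain which contains $\OAG$. The envelope of holomorphy of $W$ is one of the domains listed there. If $W$ is Stein and Kobayashi hyperbolic, or just Stein and Brody hyperbolic, then $W=\OAG$. \qed
\end{cor}

When the limit set is not full, the boundary still cannot be crossed along the whole fiber over a limit point.

\begin{thm}\label{thin}
Let $\Gamma\subset G$ be any Zariski dense subgroup and $\hO$ a $\Gamma$-extension. If $\cR(\hO)$ contains the fiber of $\cR$ over one point of $\Lambda$, then $\hO=\Omega$. In particular, a $\Gamma$-invariant domain which contains the closure of $\OAG$ has $\Omega$ as its envelope of holomorphy.
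\end{thm}

\begin{proof}
The image of $\cR\smallsetminus\cR(\hO)$ in $\cP$ is closed and invariant, and it does not contain $\Lambda$. Hence it is empty, and Prop.~\ref{both} applies.
\end{proof}

\subsection{Hyperbolic enlargements}\label{enlargements}

We turn to the converse. As in \S5 of \cite{FH}, we remove translates of a Borel-invariant hypersurface, but now only those translates which belong to limit points. Related hyperbolic domains for Kleinian groups on flag manifolds occur in \cite{CLSS}.

\begin{prop}\label{enlarge}
Let $\Gamma$ be Zariski dense. Let $P'\supset MAN$ be a proper parabolic subgroup with nilradical $\uf$, and let $\Lambda'$ be the limit set in $G/P'$. Suppose that some $\xi\in\cP$ is contained in none of the algebras $\Ad(g)\uf$ with $gP'\in\Lambda'$. Then $\OAG$ is properly contained in a $\Gamma$-invariant, Kobayashi hyperbolic, Stein domain in $\Omega$.
\end{prop}

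\begin{proof}
Let $v_0$ span $\bigwedge^k\uf$, where $k=\dim\uf$. Extend a $K$-invariant inner product on $\bigwedge^k\g$ complex bilinearly, and put $f_v(g\cdot x_0)=\langle g^{-1}v,g^{-1}v\rangle$. The function $f_{v_0}$ has no zeros on $A^\C N^\C\cdot x_0$, and this set contains $\OAG$ (\cite{FH}, \S2). So $\OAG$ lies in a component $W$ of the $\Gamma$-invariant open set
$$\{x\in\Omega:\ f_{gv_0}(x)\ne0\ \text{ whenever }gP'\in\Lambda'\}.$$
Take the maximum of $-\log|f_{gv_0}|$ over the compact set of $g\in K$ with $gP'\in\Lambda'$, and add its positive part to a strictly plurisubharmonic exhaustion of $\Omega$. The sum is a strictly plurisubharmonic exhaustion of $W$, so $W$ is Stein.

Let $\mathcal V$ be the finite-dimensional $G^\C$-module generated by the non-constant function $f_{v_0}$, and let $\chi:\Omega\to\PP(\mathcal V^*)$ be the evaluation map. The kernel of $d\chi$ at $x_0$ is a $K$-submodule of $\p^\C$. It is stable under conjugation, because $\mathcal V$ is spanned by functions which are real on $G\cdot x_0$. Since $\p$ is irreducible and $\chi$ is not constant, the kernel is zero. Thus $\chi$ is a covering of a $G^\C$-orbit. Put $l=\dim\PP(\mathcal V^*)$. By Zariski density, $\Gamma\cdot f_{v_0}$ lies in no finite union of proper subspaces of $\mathcal V$. It therefore contains $2l+1$ elements which define hyperplanes in general position. The complement of these hyperplanes is hyperbolic (\cite{Ko}, p.~137) and contains $\chi(W)$. Hence $W$ is hyperbolic.

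It remains to find a point of $W\smallsetminus\OAG$. We claim that, for $g\in G$,
$$\Ad(g)\g_{-\lambda}\not\subset\uf\quad\Longrightarrow\quad f_{v_0}\big(g\cdot q_E(i,0)\big)\ne0 .$$
Apply Prop.~\ref{rays} to the $N$-extension $\{f_{v_0}\ne0\}$. It shows that the conclusion, like the hypothesis, depends only on the double coset $NgAN^-$. By the Bruhat decomposition we may therefore take $g\in N_K(\af)$. Then $\Ad(g)\g_\lambda$ lies in the Lie algebra of $P'$, so $g^{-1}v_0$ is an eigenvector of $h$ and of $E$. The claim follows, because $q_E(i,0)\in\exp(\C E)\exp(\C h)\cdot x_0$.

Finally write $\xi=\Ad(g)\g_{-\lambda}$. By the claim and the assumption on $\xi$, the boundary point $g\cdot q_E(i,0)$ belongs to $W$.
\end{proof}

For example, if $G=SL_n(\R)$, maximality fails whenever the limit set in $\PP(\R^n)$ is a proper subset. For the following root systems the sufficient and the necessary conditions coincide. Here $C_1=A_1$.

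\begin{thm}\label{iff}
Let the restricted root system be of type $C_r$ or $BC_r$, $r\ge1$, and let $\Gamma\subset G$ be Zariski dense. The following are equivalent.
\begin{enumerate}
\item The limit set of $\Gamma$ is full.
\item Every $\Gamma$-invariant Stein domain containing $\OAG$ is $G$-invariant.
\item The only $\Gamma$-invariant, Kobayashi hyperbolic, Stein domain containing $\OAG$ is $\OAG$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{main} shows that 1 implies 2. Applied to the group $G$, it also shows that 2 implies 3. For the remaining implication let $P'$ be the stabilizer of $\g_\lambda$. Then $G/P'=\cP$, and $\uf$ is the sum of the $\g_\alpha$ with $\alpha(h)>0$. By the Bruhat decomposition, every point of $\cP$ is $N$-conjugate to some $\g_\mu$ with $\mu$ in the Weyl group orbit of $\lambda$. In the present root systems such a $\mu$ is either $\pm\lambda$ or orthogonal to $\lambda$. So $\g_\lambda$ is the only point of $\cP$ contained in $\uf$. Consequently every $\xi\in\cP\smallsetminus\Lambda$ satisfies the hypothesis of Prop.~\ref{enlarge}.
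\end{proof}

\subsection{Lattices}

For a lattice, mixing can be used instead of the Julia lemma. It is then unnecessary to assume that the domain contains $\OAG$.

\begin{thm}\label{lattice}
Let $\Gamma$ be a lattice in a non-Hermitian group $G$, and let $W\subset\Omega$ be a $\Gamma$-invariant domain which meets $\bd(\OAG)$. Then $W$ is not Kobayashi hyperbolic, and its envelope of holomorphy is $\Omega$.
\end{thm}

\begin{proof}
By Prop.~\ref{dense}, applied to $\Omega$, the domain $W$ contains a point $g_0b\cdot q_E(i,0)$ with $g_0\in G$ and $b\in\exp(i\af')$. Choose a connected neighborhood $V'$ of $g_0$ in $G^\C$ and $r>0$ such that the points $gb\cdot q_E(i,w)$, for $g\in V'$ and $|w|<r$, lie in a compact subset of $W$. Let $V\Subset V'\cap G$ be an open neighborhood of $g_0$ in $G$ which injects into $\Gamma\backslash G$.

By Lemma~\ref{signs} there is $m\in M$ with $\Ad(m)E=-E$. The element $k_t=\exp(-th)\varpi m$ commutes with $b$, and by (\ref{flip}) it fixes the point
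$$y_t=b\cdot q_E(i,-ie^{-t}).$$
As $t\to\infty$, $k_t$ leaves every compact subset of $G$. By the Howe--Moore theorem (\cite{HM}), the measure of $V_t=\{g\in V:gk_t\in\Gamma V\}$ tends to a positive limit.

Put $F=\theta E$ and $F'=\Ad(\varpi m)^{-1}F$. For $g\in V_t$ write $gk_t=\gamma g'$ with $\gamma\in\Gamma$ and $g'\in V$. Then
$$g\exp(\tau F)\cdot y_t=\gamma g'\exp(\tau e^{-t}F')\cdot y_t .$$
So there is $c>0$ such that, for all large $t$,
\begin{equation}\label{large}
g\exp(\tau F)\cdot y_t\in W\qquad\text{if }g\in V_t\text{ and }|\tau|<ce^t.
\end{equation}
Fix a small $\tau_0\neq0$ and choose $g_t\in V_t$. By (\ref{large}), the Kobayashi pseudo-distance in $W$ between $g_t\cdot y_t$ and $g_t\exp(\tau_0F)\cdot y_t$ tends to $0$. Along a subsequence these points converge to two points of $W$. The limits are distinct, because the field $F$ does not vanish at $b\cdot q_E(i,0)$. Hence $W$ is not hyperbolic.

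Now let $\hO$ be the envelope of holomorphy of $W$. For $g\in V'$ and $|w|<r$, let $R(g,w)$ be the Hartogs radius of $\tau\mapsto g\exp(\tau F)b\cdot q_E(i,w)$ with respect to $\hO$. The function $u=-\log R$ is bounded above. By (\ref{hartogs}),
$$I(w)=\int_Vu(g,w)\,dg$$
is subharmonic or identically $-\infty$. By (\ref{large}), $I(-ie^{-t})\to-\infty$. A segment is not thin at its endpoint, so $I(0)=-\infty$. A plurisubharmonic function on $V'$ which is not identically $-\infty$ is locally integrable on the real form $V'\cap G$. Therefore $u(\cdot,0)\equiv-\infty$ on $V'$.

Put $g_1=b\,n_E(0)$ and $\nu=\Ad(g_1^{-1})F\notin\kk^\C$. We have shown that the trajectories of the left-invariant field $\nu$ through the open set $V'g_1$ are defined on $\C$. By Lemma~\ref{complete}, $\nu$ is complete. So are its $K$-conjugates and the elements of $\kk^\C$. Since $G$ is not Hermitian, $\p^\C$ is irreducible, and these fields span $\g^\C$. Hence $\hO=\Omega$.
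\end{proof}

\begin{rem}
Hermitian groups must be excluded here, as $\Omega^\pm$ show. For $G=SL_2(\R)$ there is even a larger invariant hyperbolic domain. It consists of the pairs $(z,w)\in\HH^+\times\PP_1$ for which $w$ lies outside the closed Poincar\'e disc of radius $1$ about $z$.
\end{rem}

We close by returning to cycles. Let $D\subset Z$ be an open $G$-orbit with base cycle $C_0$. For an open set $D'$ with $D\subset D'\subsetneq Z$, let $\Omega_W(D')$ be the component of $x_0$ in $\{g\cdot x_0:g(C_0)\subset D'\}$. It contains $\Omega_W(D)$ and hence $\OAG$ (\cite{HW}), and it is not all of $\Omega$. Theorems~\ref{main} and~\ref{lattice} now give the following.

\begin{cor}
Let $G$ be non-Hermitian, and let $D'$ be invariant under a Zariski dense subgroup $\Gamma$ with full limit set. If $\Omega_W(D')$ is Stein, then $\Omega_W(D')=\OAG$. If $\Gamma$ is a lattice, the same conclusion holds when $\Omega_W(D')$ is Kobayashi hyperbolic. \qed
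\end{cor}

For $D'=D$ the cycle domain is Stein (\cite{HW}), and one recovers the equality $\Omega_W(D)=\OAG$ of \cite{FH} for these groups.

\end{document}
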